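\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}{Notation}[section]
\numberwithin{equation}{section}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ai}{\operatorname{Ai}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Spectral determinants as averages of Bessel functions: A short proof of the large degree asymptotics for the ground state potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Degano's theorem that the spectral determinants of the potential $x^{2\alpha}+\ell(\ell+1)x^{-2}-E$ and their zeros converge to Bessel functions and their zeros at the rate $\log\alpha/\alpha$. Each determinant is written exactly as the integral of a Bessel function against a weight, and one explicit majorant shows that the weight is within $O(\alpha^{-2})$ of a fixed probability density. It also follows that the rate is optimal. The same identity yields the oscillatory and Airy asymptotics for $E\sim\alpha^2$ and $\ell\sim\alpha$, with no complex WKB analysis of the oscillator. In these two regimes we correct an exponential factor and an error term in the original statements.
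\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the behavior of the anharmonic oscillator
\begin{equation}\label{eqn}
\frac{d^2\psi}{dx^2}=\left(x^{2\alpha}+\frac{\ell(\ell+1)}{x^2}-E\right)\psi,\qquad x>0,
\end{equation}
as its \textit{degree} $\alpha>1$ tends to infinity. The \textit{energy} $E$ and the \textit{angular momentum} $\ell$ are complex. Under the ODE/IM correspondence this is the semiclassical limit of the ground state of the quantum KdV model. It was analyzed by Degano in \cite{Deg}, and our purpose is to reach the main results of that paper by a shorter route.\footnote{Theorem numbers and all comments on \cite{Deg} refer to the arXiv text of September 2024. We have not seen the journal version.}

We write
\[
N:=\alpha+1,\qquad h:=\frac1N,\qquad \nu:=\pm\left(\ell+\frac12\right).
\]
According to the sign, $\ell$ ranges in\footnote{The resonant values are those with $\ell+\frac12\in\{i+\alpha j:\ i,j\in\mathbb{Z}_{\ge0}\}$, see \cite[Section 2]{Deg}. For bounded $\ell$ and large $\alpha$ only $j=0$ occurs. The shift by $\frac12$ is left out in the statement of \cite[Theorem 1.1]{Deg}, but it is needed to avoid the poles of $\Gamma(\frac12-\ell)$.}
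\[
\mathbb{L}_+:=\left\{\Re\ell>-\tfrac12\right\}\qquad\text{or}\qquad
\mathbb{L}_-:=\left\{\ell\in\mathbb{L}_+:\ \ell+\tfrac12\notin\mathbb{Z}\right\},
\]
and we always take $N>-\Re\nu$. \textit{Sibuya's solution} $\psi_0$ and the \textit{Frobenius solutions} $\chi_\pm$ of~\eqref{eqn} are normalized by
\begin{gather}
\psi_0\sim\sqrt{\frac{\pi}{2N}}\,x^{-\frac\alpha2}e^{-x^N/N}\qquad(x\to+\infty),\label{sibuya}\\
\chi_\pm=\frac{x^{\nu+\frac12}}{\Gamma(1+h\nu)}\sum_{m,n\ge0}c_{m,n}\,x^{2m+2Nn},\qquad c_{0,0}=1\label{frobenius}
\end{gather}
(see Section \ref{review}). The \textit{spectral determinants} are the Wronskians
\[
\Q_\pm^{(\alpha)}(E;\ell):=\psi_0\,\frac{d\chi_\pm}{dx}-\frac{d\psi_0}{dx}\,\chi_\pm,
\]
which are entire in $E$. These are the normalizations of \cite{Deg}. We consider three regimes as $\alpha\to+\infty$:
\begin{itemize}
\item[1)] $E$ and $\ell$ stay bounded;
\item[2)] $\ell+\frac12=2pN$ and $E=4p^2N^2\varepsilon^2$, with $p$ and $\varepsilon$ bounded and $|\varepsilon|>1$;
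\item[3)] the same scaling, with $\varepsilon=1+\eta N^{-2/3}$ and $\eta$ bounded.
\end{itemize}
In the first regime the limit is the entire function
\begin{equation}\label{F}
F_\nu(E):=\Gamma(1+\nu)\left(\frac{E^{\frac12}}{2}\right)^{-\nu}J_\nu\left(E^{\frac12}\right)=\sum_{m\ge0}\frac{(-E/4)^m}{m!\,(1+\nu)_m}.
\end{equation}

\begin{notation}
Both $|f|\lesssim g$ and $f=O(g)$ mean that $|f|\le Cg$. In statements about large $\alpha$, the constant $C$ and the threshold for $\alpha$ depend only on the compact sets and the constants fixed in the statement. Euler's constant is denoted by $\gamma$.
\end{notation}

\begin{theorem}\label{thm-bessel}
For all sufficiently large $\alpha$ we have the following.
\begin{itemize}
\item[i)] Uniformly for $(E,\ell)$ in a compact set $W\subset\mathbb{C}\times\mathbb{L}_\pm$,
\begin{equation}\label{main}
\left|\Q_\pm^{(\alpha)}(E;\ell)-F_\nu(E)\right|\lesssim\frac{\log N}{N}.
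\end{equation}
More precisely, with $\rho:=(2Ne^{-\gamma})^{h}$,
\begin{equation}\label{refined}
\Gamma(1+h\nu)\,\Q_\pm^{(\alpha)}(E;\ell)=\rho^{\nu}F_\nu(\rho^2E)+O(N^{-2}).
\end{equation}
\item[ii)] If $F_\nu(E)$ does not vanish on $W$, neither does $\Q_\pm^{(\alpha)}(E;\ell)$.
\item[iii)] Let $\ell$ range in a compact subset of $\mathbb{L}_\pm$ and fix $L>0$. There is an $r>0$, independent of $\alpha$ and $\ell$, with this property. If $E^{(\infty)}$ is a zero of $F_\nu$ with $|E^{(\infty)}|\le L$, then $\Q_\pm^{(\alpha)}$ has exactly one zero $E^{(\alpha)}$ in the disc $|E-E^{(\infty)}|<r$. This zero is simple, and
\begin{equation}\label{zeros}
\left|\frac{E^{(\alpha)}}{E^{(\infty)}}-1\right|\lesssim\frac{\log N}{N}.
\end{equation}
\item[iv)] Fix $\ell>-\frac12$ and $k\in\mathbb{Z}_{\ge0}$, and let $\nu=\ell+\frac12$. The zeros of $\Q_+^{(\alpha)}$ and of $F_\nu$ are simple and positive. If they are listed as $E_0^{(\alpha)}<E_1^{(\alpha)}<\cdots$ and $j_{\nu,0}^2<j_{\nu,1}^2<\cdots$, then
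\[
\left|\frac{E_k^{(\alpha)}}{j_{\nu,k}^2}-1\right|\lesssim\frac{\log N}{N}.
\]
\end{itemize}
\end{theorem}
\noindent
This is \cite[Theorem 1.1]{Deg}, with~\eqref{refined} added. The proof, in Section \ref{fixed}, rests on an exact formula that expresses $\Q_\pm^{(\alpha)}$ as an average of $x^\nu F_\nu(Ex^2)$. In the variable $z=x^N/N$ the weight is close to the probability density $zK_0(z)$, so the average concentrates at $x=1$.

In the other two regimes we put
\begin{equation}\label{scaling}
\nu=\ell+\tfrac12=2pN,\qquad E=\nu^2\varepsilon^2,
\end{equation}
we abbreviate $\Q_+^{(\alpha)}(E;\ell)$ to $\Q_+^{(\alpha)}$, and we fix an arbitrary $\Theta>0$. Let
\[
S(\varepsilon):=\sqrt{\varepsilon^2-1}-\arctan\sqrt{\varepsilon^2-1},\qquad R:=(2N)^h.
\]

\begin{theorem}\label{thm-cos}
Set $\kappa:=2p\sqrt{\varepsilon^2-1}$ and $\phi:=\nu S(R\varepsilon)-\frac\pi4$. For all sufficiently large $\alpha$ we have the following.
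\begin{itemize}
\item[i)] Uniformly for $(|\varepsilon|,|p|)$ in a compact subset of $\mathbb{R}_{>1}\times\mathbb{R}_{>0}$ and for $|\arg\varepsilon|,|\arg p|\le\Theta/N$,
\begin{equation}\label{cos}
\Q_+^{(\alpha)}=\frac{(2/e)^{\nu}\,\varepsilon^{-\nu}}{\Gamma(1+2p)(\varepsilon^2-1)^{\frac14}}
\left[\Gamma(1+i\kappa)e^{i\phi}+\Gamma(1-i\kappa)e^{-i\phi}+O\!\left(\frac{\log N}{N}\right)\right].
\end{equation}
\item[ii)] Uniformly for $p$ in a compact subset of $\mathbb{R}_{>0}$, the number of zeros of $\Q_+^{(\alpha)}$ in a fixed interval $[\varepsilon_1,\varepsilon_2]\subset\mathbb{R}_{>1}$ is
\begin{equation}\label{count}
\frac{2pN}{\pi}\int_{\varepsilon_1}^{\varepsilon_2}\frac{\sqrt{\varepsilon^2-1}}{\varepsilon}\,d\varepsilon
+\frac{2p\log N}{\pi}\left(\sqrt{\varepsilon_2^2-1}-\sqrt{\varepsilon_1^2-1}\right)+O(1).
\end{equation}
\end{itemize}
\end{theorem}
\noindent
We prove this in Section \ref{high}.

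\begin{theorem}\label{thm-airy}
Let $\varepsilon=1+\eta N^{-2/3}$, and let $0>a_0>a_1>\cdots$ be the zeros of the Airy function $\Ai$. For all sufficiently large $\alpha$ we have the following.
\begin{itemize}
\item[i)] Uniformly for $(\eta,|p|)$ in a compact subset of $\mathbb{C}\times\mathbb{R}_{>0}$ and $|\arg p|\le\Theta/N$,
\begin{equation}\label{airy}
\Q_+^{(\alpha)}=\frac{2\sqrt\pi\,(pN)^{\frac16}}{\Gamma(1+2p)}\,(2/e)^\nu\,\varepsilon^{-\nu}
\left[\Ai\left(-2p^{\frac23}\eta\right)+O\!\left(\frac{\log N}{N^{1/3}}\right)\right].
\end{equation}
\item[ii)] Let $U\subset\mathbb{R}_{>0}\times\mathbb{R}_{>0}$ be a compact set on which $\Ai(-2p^{2/3}\eta)\ne0$. Then $\Q_+^{(\alpha)}\neq0$ whenever $(|\eta|,|p|)\in U$, $|\arg\eta|\le\Theta/N^{1/3}$ and $|\arg p|\le\Theta/N$.
\item[iii)] Let $p$ range in a compact subset of $\mathbb{R}_{>0}$ and fix $k\in\mathbb{Z}_{\ge0}$. Up to the symmetry $\varepsilon\mapsto-\varepsilon$, the zeros of $\Q_+^{(\alpha)}$ in the variable $\eta$ are simple and positive. If they are listed as $\eta_0^{(\alpha)}<\eta_1^{(\alpha)}<\cdots$, then
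\[
\left|\frac{2p^{\frac23}\eta_k^{(\alpha)}}{|a_k|}-1\right|\lesssim\frac{\log N}{N^{1/3}}.
\]
\end{itemize}
\end{theorem}
\noindent
We prove this in Section \ref{low}.

\begin{remark}\label{corrections}
The last two theorems contain \cite[Theorems 1.2 and 1.3]{Deg}, except for two assertions which they show to be incorrect as printed.
\begin{itemize}
\item[a)] By~\eqref{count}, the number of zeros divided by $N$ approaches its limit at the exact rate $\log N/N$. The limiting density in \cite[Theorem 1.2 ii)]{Deg} is thus correct, but the rate $1/N$ stated there is not.
\item[b)] The factor $(2/e)^\nu$ in~\eqref{airy} is missing from \cite[Theorem 1.3 i)]{Deg}. It is lost in the normalization at $x=0$ of the WKB approximation, \cite[Lemma 4.2 iii)]{Deg}.
\end{itemize}
The main term of \cite[Theorem 1.2 i)]{Deg} also differs from ours. The inequality stated there nevertheless follows from~\eqref{cos}: it allows an error of order $|\varepsilon^{-\nu}|\log N$, and both that main term and $\Q_+^{(\alpha)}$ are $O(|\varepsilon^{-\nu}|)$.
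\end{remark}

\subsection{Organization of the paper}
Section \ref{review} recalls standard facts about~\eqref{eqn} at fixed degree and discusses earlier work. Section \ref{fixed} proves the integral formula (Lemma \ref{lem-formula}), the estimate of the weight (Lemma \ref{lem-weight}) and Theorem \ref{thm-bessel}. Section \ref{large} applies the same two lemmas under the scaling~\eqref{scaling} and proves Theorems \ref{thm-cos} and \ref{thm-airy}. Appendix \ref{appendix} lists the properties of Bessel functions that we use.

\section{Review of the spectral determinants}\label{review}

We begin with the two kinds of solutions; see \cite{BLZ01,DM25} for background. Sibuya's solution is entire in $E$. The asymptotic relation~\eqref{sibuya} is locally uniform in $E$ and may be differentiated in $x$. The coefficients in~\eqref{frobenius} are defined by
\[
4(m+Nn)(m+Nn+\nu)\,c_{m,n}=c_{m,n-1}-E\,c_{m-1,n},\qquad (m,n)\neq(0,0),
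\]
where coefficients with a negative index are zero. The factor on the left never vanishes and tends to infinity with $m+n$, so the series converges for all $x$. Its terms with $n=0$ add up to $F_\nu(Ex^2)$.

Throughout the paper we use the variable $z$ and the notation
\[
z:=\frac{x^N}{N},\qquad x=(Nz)^h,\qquad D:=z\frac{d}{dz},\qquad [f,g]:=f\,Dg-g\,Df.
\]
We define three functions of $z$ by
\[
u:=Nx^{-\frac12}\psi_0,\qquad w:=\Gamma(1+h\nu)\,x^{-\frac12}\chi_\pm,\qquad v:=x^\nu F_\nu(Ex^2).
\]
With $q:=h^2(\nu^2-Ex^2)$, equation~\eqref{eqn} and Bessel's equation become
\begin{equation}\label{ode}
D^2u=(z^2+q)u,\qquad D^2w=(z^2+q)w,\qquad D^2v=qv,
\end{equation}
and the normalizations become
\begin{equation}\label{norm}
u\sim\sqrt{\frac{\pi}{2z}}\,e^{-z}\sim K_0(z)\quad(z\to+\infty),\qquad \Gamma(1+h\nu)\,\Q_\pm^{(\alpha)}=[u,w].
\end{equation}

For real $\ell$ the zeros of $\Q_+^{(\alpha)}$ are the eigenvalues of a self-adjoint Sturm--Liouville problem with discrete spectrum. We recall the usual consequences.

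\begin{lemma}\label{lem-real}
If $\nu=\ell+\frac12>0$, every zero $E$ of $\Q_+^{(\alpha)}$ is real and simple, and $E\ge\nu^{2-2h}$.
\end{lemma}
\begin{proof}
At a zero, $u$ and $w$ are proportional, so they decay at both ends. Integration by parts gives
\[
E\int_0^\infty x^2|u|^2\frac{dz}{z}=\int_0^\infty\left(N^2|Du|^2+(x^{2N}+\nu^2)|u|^2\right)\frac{dz}{z}.
\]
Since $x^{2N}+\nu^2\ge(x^{2N})^h(\nu^2)^{1-h}=x^2\nu^{2-2h}$, we get $E\ge\nu^{2-2h}$. In particular $u$ and $w$ are real. Next, $D[\partial_Eu,w]=h^2x^2uw=-D[u,\partial_Ew]$. The first bracket vanishes at infinity and the second at zero. Hence $\partial_E[u,w]=-h^2\int_0^\infty x^2uw\,dz/z\ne0$.
\end{proof}

The identification of $\Q_\pm^{(\alpha)}$ with the ground state eigenvalues of the Baxter operators of quantum KdV is due to Dorey and Tateo \cite{DT99} and, for general $\ell$, to Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ01}. The latter paper obtains the limit~\eqref{F} by replacing $x^{2\alpha}$ with a rigid wall. It also uses the logarithmic form~\eqref{ode} of the equation, and its rescaling of the energy is $(2N/\rho)^2$ up to a factor $1+O(h^2)$. For $\ell=0$, the square well limit was studied by Boettcher and Bender \cite{BB90} for the eigenvalues and by Voros \cite{Vor00} for the determinants. These works do not provide uniform error bounds.

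The only earlier proof of Theorem \ref{thm-bessel} known to us is that of \cite{Deg}. It compares $\psi_0$ with a modified Bessel function for $|x|\ge1$ and with a solution of the rigid well for $|x|\le1$. It then compares $\chi_+$ and $\chi_-$ with Bessel functions, estimates the derivatives, and evaluates the Wronskian at $x=1$. The other two regimes are treated there by the complex WKB method.

We keep from \cite{Deg} the idea of comparing $\psi_0$ with a modified Bessel function of $x^N/N$, and the use of Rouch\'e's theorem. We replace the matching at $x=1$ by an analogue of the integral representation of the Jost function in scattering theory \cite[Chapter 12]{New82}. As a result, Theorem \ref{thm-bessel} needs a single estimate, for one solution on the positive axis. It needs no large $\alpha$ estimate of $\chi_\pm$ or of the derivative of $\psi_0$, and both signs are treated at once.

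\section{The limit of large degree at bounded energy and angular momentum}\label{fixed}

\subsection{An integral formula and its weight}

\begin{lemma}\label{lem-formula}
We have, with an absolutely convergent integral,
\begin{equation}\label{formula}
\Gamma(1+h\nu)\,\Q_\pm^{(\alpha)}(E;\ell)=\int_0^\infty z\,u(z)\,v(z)\,dz.
\end{equation}
\end{lemma}
\begin{proof}
All parameters are fixed in this proof. By~\eqref{ode},
\begin{equation}\label{lagrange}
\frac{d}{dz}[u,v]=-zuv.
\end{equation}
At infinity $[u,v]\to0$, because $u,Du=O(\sqrt z\,e^{-z})$, while $v,Dv=O(e^{Cx^2})$ and $x^2=o(z)$.

At zero $w\sim x^\nu$ with $\Re\nu\neq0$, so reduction of order gives $u,Du=O(x^{-|\Re\nu|})$. By~\eqref{frobenius}, $w-v$ and $D(w-v)$ are $O(x^{2N+\Re\nu})$. Thus $[u,w-v]$ and $z^2uv$ are $O(x^{2N+\Re\nu-|\Re\nu|})$, and this exponent is positive. So the integral converges and $[u,v]\to[u,w]$ as $z\to0$. Now integrate~\eqref{lagrange} and use~\eqref{norm}.
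\end{proof}

\begin{lemma}\label{lem-weight}
Let $z_0\ge0$ and $0\le\delta\le\frac14$. If $|q|\le\delta(1+\sqrt z)$ for $z>z_0$, then
\[
|zu(z)-zK_0(z)|\le6\delta e^{-z}\qquad\text{for }z>z_0.
\]
\end{lemma}
\begin{proof}
For continuous $f$ which is $O(e^{-z})$ at infinity, let
\[
Tf(z):=\int_z^\infty G_0(z,t)f(t)\frac{dt}{t},\qquad G_0(z,t):=K_0(z)I_0(t)-I_0(z)K_0(t).
\]
Here $0\le G_0(z,t)\le K_0(z)I_0(t)$. By variation of constants, $Tf$ is the unique solution of $(D^2-z^2)g=f$ that is $o(K_0)$ at infinity. The function $\mu(z):=e^{-z}/z$ satisfies $(D^2-z^2)\mu=(1+z)\mu$, and therefore $T[(1+z)\mu]=\mu$. Since $(1+\sqrt z)^2\le2(1+z)$, on $(z_0,\infty)$ we have the implication
\[
|f|\le(1+\sqrt z)\,\mu\quad\Longrightarrow\quad|T(qf)|\le2\delta\mu .
\]
Put $u_0:=K_0$ and $u_{n+1}:=T(qu_n)$. By~\eqref{Kbound}, $u_0\le\frac32\sqrt z\,\mu$. Hence $|u_n|\le\frac32(2\delta)^n\mu$ for $n\ge1$, and $\sum_{n\ge1}|u_n|\le6\delta\mu$. The sum $\tilde u:=\sum_{n\ge0}u_n$ satisfies $\tilde u=K_0+T(q\tilde u)$. It thus solves the equation of $u$ and has the same asymptotics, so $\tilde u=u$.
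\end{proof}

\subsection{Concentration of the average and proof of Theorem \ref{thm-bessel}}\label{proof-bessel}

\begin{proof}[Proof of Theorem \ref{thm-bessel}]
\textit{Point i).} For $N\ge4$ we have $x^2=(Nz)^{2h}\le2(1+\sqrt z)$, so $|q|\lesssim h^2(1+\sqrt z)$. Lemma \ref{lem-weight} gives
\begin{equation}\label{weight}
zu(z)=zK_0(z)+O(h^2e^{-z}),\qquad z>0.
\end{equation}
Let $g(\tau):=e^{\nu\tau}F_\nu(Ee^{2\tau})$ and $y:=\log(z/2)+\gamma$. Then $\log x=\log\rho+hy$ and $v=g(\log x)$. By~\eqref{Fbound}, $g$, $g'$ and $g''$ are $O(\exp(C|\tau|+Ce^{2\tau}))$. For $\tau$ between $\log\rho$ and $\log x$, and $N$ large, this is $O(z^{-1/2}e^{z/2})$. Taylor's formula therefore gives
\begin{equation}\label{taylor}
v=g(\log\rho)+hy\,g'(\log\rho)+O\left(h^2y^2z^{-\frac12}e^{\frac z2}\right),\qquad z>0.
\end{equation}
Insert~\eqref{weight} and~\eqref{taylor} in~\eqref{formula}. By~\eqref{moments}, $zK_0(z)\,dz$ is a probability measure under which $y$ has mean zero. So the integral equals $g(\log\rho)+O(h^2)$, which is~\eqref{refined}. Since $\log\rho=O(h\log N)$ and $\Gamma(1+h\nu)=1+O(h)$, inequality~\eqref{main} follows.

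\textit{Point ii).} The function $|F_\nu(E)|$ has a positive minimum on $W$, so this follows from~\eqref{main}.

\textit{Point iii).} The pairs $(E^{(\infty)},\ell)$ in question form a compact set, on which $E^{(\infty)}\ne0$ and $F_\nu'(E^{(\infty)})\ne0$. Hence there are $c,r>0$ such that, for all these pairs,
\[
|F_\nu(E)|\ge c\,|E-E^{(\infty)}|\qquad\text{if }|E-E^{(\infty)}|\le r.
\]
By~\eqref{main} and Rouch\'e's theorem, $\Q_\pm^{(\alpha)}$ has exactly one zero $E^{(\alpha)}$ in this disc, counted with multiplicity. At that zero $c\,|E^{(\alpha)}-E^{(\infty)}|\le|F_\nu(E^{(\alpha)})|\lesssim h\log N$, which gives~\eqref{zeros}.

\textit{Point iv).} The zeros are simple and positive by Lemma \ref{lem-real} and Appendix \ref{app-J}. Choose $L$ strictly between $j_{\nu,k}^2$ and $j_{\nu,k+1}^2$. By Rouch\'e's theorem $\Q_+^{(\alpha)}$ has exactly $k+1$ zeros in $|E|<L$, and these must be $E_0^{(\alpha)},\dots,E_k^{(\alpha)}$. By point iii), one of them lies within $O(h\log N)$ of each of $j_{\nu,0}^2,\dots,j_{\nu,k}^2$. The claim follows.
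\end{proof}

\begin{remark}
The rates are optimal. At $E=0$, formula~\eqref{refined} gives $\Q_\pm^{(\alpha)}-1=\nu h\log N+O(h)$. Using~\eqref{refined} instead of~\eqref{main} in point iii), we find $E^{(\alpha)}=\rho^{-2}E^{(\infty)}+O(h^2)$.
\end{remark}

\section{The limit of large degree at large energy and angular momentum}\label{large}

We now adopt the scaling~\eqref{scaling}, so that $q=4p^2(1-\varepsilon^2x^2)$. To treat both regimes together, we assume that
\[
p=p_0+O(\delta),\qquad\varepsilon=\varepsilon_0+O(\delta),\qquad h\log N\le\delta=\delta(N)\to0,
\]
where $(\varepsilon_0,p_0)$ lies in a compact subset of $\mathbb{R}_{\ge1}\times\mathbb{R}_{>0}$. We put $\kappa_0:=2p_0\sqrt{\varepsilon_0^2-1}$. For $z\ge h$, that is for $x\ge1$, we have
\[
0\le x^2-1\le2hx^2\log(Nz)\lesssim (1+\sqrt z)\,h\log N.
\]
Consequently $q$ is nearly constant there:
\begin{equation}\label{frozen}
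|q+\kappa_0^2|\lesssim\delta\,(1+\sqrt z),\qquad z\ge h.
\end{equation}

\subsection{Reduction to the Cauchy data of a Bessel function}

We show that the integral~\eqref{formula} is determined, up to a small error, by $v$ and $Dv$ at the point $z=2$, where $x=R$. Set
\[
M:=|v(2)|+|Dv(2)|,\qquad \sigma(\tau):=\frac{\sin\kappa_0\tau}{\kappa_0},
\]
with $\sigma(\tau):=\tau$ if $\kappa_0=0$. Note that $|\sigma(\tau)|\le|\tau|$ for real $\tau$.

\begin{lemma}\label{lem-weight2}
For $z>h$ we have $zu(z)=zK_{i\kappa_0}(z)+O(\delta e^{-z})$.
\end{lemma}
\begin{proof}
As a function of $z$, the kernel $G(z,t):=K_{i\kappa_0}(z)I_{i\kappa_0}(t)-I_{i\kappa_0}(z)K_{i\kappa_0}(t)$ solves $(D^2+\kappa_0^2)G=z^2G$, with $G=0$ and $DG=-1$ at $z=t$. Hence
\[
G(z,t)=\sigma\left(\log\frac tz\right)+\int_z^t\sigma\left(\log\frac sz\right)G(s,t)\,s\,ds.
\]
Iterating this equation and comparing with the case $\kappa_0=0$ gives $|G|\le G_0$ for $z\le t$. Moreover $|K_{i\kappa_0}|\le K_0$, and $K_{i\kappa_0}\sim K_0$ at infinity. By~\eqref{frozen}, the proof of Lemma \ref{lem-weight} now applies with $K_{i\kappa_0}$, $G$, $q+\kappa_0^2$ in place of $K_0$, $G_0$, $q$.
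\end{proof}

On the remaining interval $(0,h]$ a crude bound is enough. Its proof uses an energy function of Sonin type, cf.\ \cite[Section 7.31]{Sze75}.

\begin{lemma}\label{lem-tail}
For $0<z\le2$ we have $z|u(z)v(z)|\lesssim M$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem-weight2} and~\eqref{ode}, $u$ and $D^2u$ are uniformly bounded on $[1,2]$, so $|u(2)|+|Du(2)|\lesssim1$. For large $N$, the function $\Re q$ decreases from a positive value to $-\infty$, and $|\Im q|\le\frac14$ on $(0,2]$. Let $z_*$ be the smaller of $2$ and the zero of $\Re q$. We first show that
\begin{equation}\label{allowed}
z|uv|+z\left|[u,v]\right|\lesssim M\qquad\text{on }[z_*,2].
\end{equation}
This is clear if $z_*=2$. Otherwise $\Re q\le0$ on $[z_*,2]$. For $f=u$ or $f=v$, put
\[
H:=|Df|^2+\left(\tfrac14-\Re q\right)|f|^2\ \ge\ |Df|^2+\tfrac14|f|^2\ \ge\ |f\,Df|.
\]
From~\eqref{ode} and $D\Re q\le0$ we get
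\[
DH\ge-2\left(z^2+\tfrac14+|\Im q|\right)|f\,Df|\ge-(1+2z^2)H.
\]
So $ze^{z^2}H$ is nondecreasing, and $zH(z)\lesssim H(2)$. This proves~\eqref{allowed}.

On $(0,z_*]$ we have $D^2|v|^2=2|Dv|^2+2|v|^2\Re q\ge0$, and $v\sim x^\nu\to0$ as $z\to0$. Hence $|v|$ is positive and nondecreasing there. Integrate $D(u/v)=-[u,v]/v^2$ from $z$ to $z_*$ and multiply by $v(z)^2$ to obtain
\[
|uv|(z)\le|uv|(z_*)+\log\frac{z_*}{z}\,\max_{[z,z_*]}\left|[u,v]\right|.
\]
Now multiply by $z$, and use $z\log(z_*/z)\le z_*\le2$ together with~\eqref{lagrange} and~\eqref{allowed}. This gives
\[
z|uv|(z)\le CM+2\int_z^{z_*}t\,|uv|(t)\,dt,
\]
and Gr\"onwall's inequality finishes the proof.
\end{proof}

\begin{proposition}\label{prop}
Let $v_0$ solve $D^2v_0=-\kappa_0^2v_0$ with the same Cauchy data as $v$ at $z=2$. Then
\[
\Gamma(1+2p)\,\Q_+^{(\alpha)}=\int_0^\infty zK_{i\kappa_0}(z)\,v_0(z)\,dz+O(\delta M).
\]
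\end{proposition}
\begin{proof}
By variation of constants $v=v_0+Bv$, where
\[
Bf(z):=\int_2^z\sigma\left(\log\frac zt\right)\left(q(t)+\kappa_0^2\right)f(t)\,\frac{dt}{t}.
\]
The function $\omega(z):=z^{-1/2}+e^{z/2}$ satisfies $(1+\sqrt z)\,\omega\lesssim D^2\omega$ and $1+|\log z|\lesssim\omega$. If $|f|\le\omega$ and $z\ge h$, then by~\eqref{frozen} and Taylor's formula in $\log z$,
\[
|Bf(z)|\lesssim\delta\int_2^z\log\frac zt\;D^2\omega(t)\,\frac{dt}{t}
=\delta\left(\omega(z)-\omega(2)-D\omega(2)\log\frac z2\right)\lesssim\delta\,\omega(z).
\]
So $B$ has norm $O(\delta)$ with respect to $\sup|f|/\omega$ on $[h,Z]$, uniformly in $Z\ge2$. Since $|v_0|\lesssim M\omega$, we conclude that $|v-v_0|\lesssim\delta M\omega$ for $z\ge h$. With Lemma \ref{lem-weight2} and~\eqref{Kbound}, this yields
\[
\int_h^\infty\left|zuv-zK_{i\kappa_0}v_0\right|dz\lesssim\delta M\int_0^\infty(1+\sqrt z)\,e^{-z}\omega\,dz\lesssim\delta M.
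\]
On $(0,h]$ both $zuv$ and $zK_{i\kappa_0}v_0$ are $O(M)$, by Lemma \ref{lem-tail} and~\eqref{Kbound}. Since $h\le\delta$, the claim follows from~\eqref{formula}.
\end{proof}

The Cauchy data are explicit. By~\eqref{F} and Stirling's formula,
\begin{equation}\label{data}
\begin{gathered}
v(2)=P\,J_\nu(\nu R\varepsilon),\qquad Dv(2)=2pR\varepsilon\,P\,J_\nu'(\nu R\varepsilon),\\
P:=\Gamma(1+\nu)\left(\frac{\nu\varepsilon}{2}\right)^{-\nu}=\sqrt{2\pi\nu}\,(2/e)^\nu\varepsilon^{-\nu}\,\bigl(1+O(h)\bigr).
\end{gathered}
\end{equation}
We shall also use that $R=1+O(h\log N)$.

\subsection{The oscillatory regime and proof of Theorem \ref{thm-cos}}\label{high}

\begin{proof}[Proof of Theorem \ref{thm-cos}]
\textit{Point i).} Take $p_0=|p|$, $\varepsilon_0=|\varepsilon|$ and $\delta=h\log N$. Then $\kappa=\kappa_0+O(h)$, and $\Im\nu$ and $\Im\phi$ are bounded. Let $A:=2(2/e)^\nu\varepsilon^{-\nu}(\varepsilon^2-1)^{-1/4}$. Debye's formulas~\eqref{debye} turn~\eqref{data} into
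\[
v(2)=A\bigl(\cos\phi+O(\delta)\bigr),\qquad Dv(2)=A\bigl(-\kappa_0\sin\phi+O(\delta)\bigr).
\]
Thus $M\lesssim|A|$ and
\[
v_0=A\left[\cos\left(\phi+\kappa_0\log\frac z2\right)+O\bigl(\delta(1+|\log z|)\bigr)\right].
\]
Proposition \ref{prop} and~\eqref{gamma} give~\eqref{cos} with $\kappa_0$ in place of $\kappa$. Replacing $\kappa_0$ by $\kappa$ changes the bracket in~\eqref{cos} by $O(h)$.

\textit{Point ii).} For real $p$ and $\varepsilon$, the bracket in~\eqref{cos} is a real function of $\varepsilon$ of the form
\[
b\cos\Phi+\mathcal{E},\qquad b:=2|\Gamma(1+i\kappa)|,\qquad\Phi:=\phi+\arg\Gamma(1+i\kappa),
\]
where the argument is chosen continuously. The remainder $\mathcal{E}$ is holomorphic in $\varepsilon$. By point i) it is $O(h\log N)$ on the discs of radius $h$ centered on $[\varepsilon_1,\varepsilon_2]$, so Cauchy's estimate gives $\mathcal{E}'=O(\log N)$. On the other hand $b\gtrsim1$, $b'=O(1)$ and $\Phi'\gtrsim N$.

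For large $N$ the bracket therefore has the sign of $\cos\Phi$ wherever $|\cos\Phi|\ge\frac12$, and it is strictly monotone on each interval where $|\cos\Phi|\le\frac12$. So it has $\frac1\pi\bigl(\Phi(\varepsilon_2)-\Phi(\varepsilon_1)\bigr)+O(1)$ zeros. Finally, $\varepsilon S'(\varepsilon)=\sqrt{\varepsilon^2-1}$ and $\nu\log R=2p\log(2N)$ give
\[
\Phi=2pN\,S(\varepsilon)+\kappa\log N+O(1),
\]
which proves~\eqref{count}.
\end{proof}

\subsection{The Airy regime and proof of Theorem \ref{thm-airy}}\label{low}

\begin{proof}[Proof of Theorem \ref{thm-airy}]
\textit{Point i).} Take $p_0=|p|$, $\varepsilon_0=1$ and $\delta=h^{2/3}$. Then $\kappa_0=0$ and $v_0=v(2)+Dv(2)\log(z/2)$. Proposition \ref{prop} and~\eqref{moments} give
\[
\Gamma(1+2p)\,\Q_+^{(\alpha)}=v(2)-\gamma\,Dv(2)+O(h^{\frac23}M).
\]
We have $\nu R\varepsilon=\nu+\lambda(\nu/2)^{1/3}$ with $\lambda=2p^{2/3}\eta+O(h^{1/3}\log N)$. Let $\widetilde A:=2\sqrt\pi\,(pN)^{1/6}(2/e)^\nu\varepsilon^{-\nu}$. By~\eqref{data} and~\eqref{transition},
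\[
v(2)=\widetilde A\left[\Ai\left(-2p^{\frac23}\eta\right)+O(h^{\frac13}\log N)\right],\qquad Dv(2)=O(h^{\frac13}|\widetilde A|).
\]
This proves~\eqref{airy}.

\textit{Point ii).} Under the hypotheses, $\Ai(-2p^{2/3}\eta)=\Ai(-2|p|^{2/3}|\eta|)+O(h^{1/3})$ stays away from zero. Apply~\eqref{airy}.

\textit{Point iii).} By Lemma \ref{lem-real}, the zeros with $\Re\varepsilon\ge0$ are real and simple, and they satisfy $\varepsilon\ge\nu^{-h}$. Hence they satisfy $\eta\ge-Ch^{1/3}\log N$. Apply Rouch\'e's theorem to the bracket in~\eqref{airy}, as in Section \ref{proof-bessel}. The disc $|2p^{2/3}\eta|<\frac12(|a_k|+|a_{k+1}|)$ contains exactly $k+1$ zeros, one within $O(h^{1/3}\log N)$ of each point $|a_s|/(2p^{2/3})$ with $0\le s\le k$. By the lower bound on $\eta$, no zero lies to the left of this disc. So these are the $k+1$ smallest zeros, and all zeros are positive.
\end{proof}

\appendix

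\section{Facts on special functions}\label{appendix}

The following facts are classical; see \cite[Chapter 10]{DLMF} and \cite{Wat44}. Theorem \ref{thm-bessel} uses only the first two subsections.

\subsection{Bessel functions of bounded order}\label{app-J}
If $\nu$ ranges in a compact set containing no negative integer, then $|(1+\nu)_m|$ is bounded below uniformly in $m$. The series~\eqref{F} then gives
\begin{equation}\label{Fbound}
|F_\nu(\zeta)|+|F_\nu'(\zeta)|+|F_\nu''(\zeta)|\lesssim e^{|\zeta|},\qquad\zeta\in\mathbb{C}.
\end{equation}
The zeros of $F_\nu$ are nonzero because $F_\nu(0)=1$. They are simple because $F_\nu$ solves a second order linear equation that is regular away from the origin. For $\nu>0$ they form an infinite sequence of positive numbers.

\subsection{The functions $I$ and $K$}
The functions $I_\beta$ and $K_\beta$ solve $D^2f=(z^2+\beta^2)f$, and $[K_\beta,I_\beta]=1$. As $z\to+\infty$, $I_\beta\sim e^z/\sqrt{2\pi z}$ and $K_\beta\sim\sqrt{\pi/(2z)}\,e^{-z}$. On the positive axis $I_0$ is positive and increasing, and $K_0$ is positive and decreasing. From $K_\beta(z)=\int_0^\infty e^{-z\cosh t}\cosh(\beta t)\,dt$ we get, for real $\kappa$,
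\begin{equation}\label{Kbound}
|K_{i\kappa}(z)|\le K_0(z)\le K_{\frac12}(z)=\sqrt{\frac{\pi}{2z}}\,e^{-z}.
\end{equation}
The Mellin transform \cite[10.43.19]{DLMF} reads
\[
\int_0^\infty zK_\beta(z)\left(\frac z2\right)^sdz=\Gamma\left(1+\frac{s+\beta}{2}\right)\Gamma\left(1+\frac{s-\beta}{2}\right),\qquad\Re s>|\Re\beta|-2.
\]
In particular,
\begin{gather}
\int_0^\infty zK_0(z)\,dz=1,\qquad\int_0^\infty zK_0(z)\log\frac z2\,dz=-\gamma,\label{moments}\\
\int_0^\infty zK_{i\kappa}(z)\left(\frac z2\right)^{\pm i\kappa}dz=\Gamma(1\pm i\kappa).\label{gamma}
\end{gather}

\subsection{Bessel functions of large order}
Let $\Re\nu\to+\infty$ with $\Im\nu$ bounded. Uniformly for $\Re\xi$ in a compact subset of $\mathbb{R}_{>1}$ and $\Im\xi=O(1/|\nu|)$, Debye's formulas state that
\begin{equation}\label{debye}
\begin{aligned}
J_\nu(\nu\xi)&=\sqrt{\frac{2}{\pi\nu}}\,(\xi^2-1)^{-\frac14}\left[\cos\left(\nu S(\xi)-\frac\pi4\right)+O(|\nu|^{-1})\right],\\
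\xi J_\nu'(\nu\xi)&=-\sqrt{\frac{2}{\pi\nu}}\,(\xi^2-1)^{\frac14}\left[\sin\left(\nu S(\xi)-\frac\pi4\right)+O(|\nu|^{-1})\right].
\end{aligned}
\end{equation}
Uniformly for bounded $\lambda\in\mathbb{C}$, at the point $\zeta=\nu+\lambda(\nu/2)^{1/3}$ we have
\begin{equation}\label{transition}
J_\nu(\zeta)=\left(\frac2\nu\right)^{\frac13}\left[\Ai(-\lambda)+O(|\nu|^{-\frac23})\right],\qquad J_\nu'(\zeta)=O(|\nu|^{-\frac23}).
\end{equation}
See \cite[Section 10.19]{DLMF} and, for complex order and argument, \cite[Chapter VIII]{Wat44} and \cite{Olv54}. Both are saddle point evaluations of Schl\"afli's integral
\[
J_\nu(\zeta)=\frac1{2\pi i}\int_{\infty-\pi i}^{\infty+\pi i}e^{\zeta\sinh t-\nu t}\,dt.
\]
In the ranges above, the imaginary parts of $\nu$ and $\zeta$ can be put into the amplitude, so the contours are those of the real case. The statements about $J_\nu'$ follow from those about $J_\nu$ by Cauchy's estimate. Lastly, all zeros of $\Ai$ are simple and negative \cite[Section 9.9]{DLMF}.

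\end{document}
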